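\documentclass[onecolumn,english,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Must sloppy fits be slow?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positive sums of exponentials are the standard example of a sloppy fit.
Their model manifold is a thin ribbon, which has been argued to be nearly
flat and to trap algorithms at its edges. We prove that the whole manifold
is a graph over a convex set with slope at most $\sinh T$, where $4T$ is
the range of rates times the range of times. This bound is sharp, and holds
for any number of terms and any sampling times. We also bound the extrinsic
curvature by a constant times the thickness over the squared width. The
geometry leads to an algorithm that recovers the parameters of exact data
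from every starting point, with a bound on the number of steps that does
not depend on how thin the sampling makes the ribbon. In contrast, we prove
that Levenberg--Marquardt, with geodesic acceleration or its higher-order
successors, can need a number of steps that diverges as the ribbon narrows.
\end{abstract}
\maketitle

A least-squares fit with only a handful of decay rates can defeat a good
optimizer. Some runs drift to parameters that no longer affect the
predictions, and others crawl along a curved canyon for thousands of steps.
Transtrum, Machta, and Sethna~\cite{TMS,TMS2} traced both failures to the
shape of the model manifold $\cM$, the set of all predictions in data
space. They argued from interpolation that $\cM$ is a thin, nearly flat
ribbon, and added a geodesic acceleration to the Levenberg--Marquardt (LM)
step. On a sum of four exponentials this raised the success rate from 33\%
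to 65\%. Thinness has since been proved by Quinn \emph{et al.}~\cite{Quinn}.
Flatness does not follow from it, since a thin box contains crumpled
surfaces. The acceleration has been extended to higher orders by
Brooks~\cite{Brooks} and by Liu and Zhang~\cite{Liu}, with large gains in
numerical tests. The convergence theorem of Ref.~\cite{TS}, however, gives
only a subsequence along which the gradient tends to zero.

In this paper we prove global results on flatness and on fitting for
positive sums of exponentials, the family used in the tests of
Ref.~\cite{TMS}. We show that $\cM$ lies at a bounded slope above a convex
set (Theorem~1), and that it obeys, as an upper bound, the curvature law
proposed in Ref.~\cite{TMS} (Theorem~2). We then replace the geodesic
acceleration by a Gauss quadrature and bound the number of steps from an
arbitrary start (Theorem~3). Finally we show that the accelerated LM
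methods admit no such bound (Theorem~4).

Consider $\sum_{i=1}^n A_ie^{-\theta_it}$, with positive amplitudes and
distinct rates in $(\theta_-,\theta_+)$. It has $N=2n$ parameters and is
sampled at $M\ge N$ distinct times in $[t_-,t_+]$. Shifting the rates
rescales each data point, and shifting the times rescales each amplitude.
We may therefore write the predictions as
\begin{equation}
Y(\mu)=\mu(\phi),\qquad \mu(f)=\sum_{i=1}^nA_if(x_i),\qquad
\phi_m(x)=u_me^{xt_m},
\end{equation}
with $-1<x_1<\dots<x_n<1$ and
\begin{equation}
|t_m|\le T=\tfrac14(\theta_+-\theta_-)(t_+-t_-).
\end{equation}
The weights $u_m>0$ are arbitrary and include any error bars. We call $\mu$
a \emph{mixture} with nodes $x_i$; a mixture always has exactly $n$ terms.
Sums of power laws, of Gaussian peaks with a common width, and of Poisson
distributions take the same form. Given data $y$, the residual is $r=Y-y$
and the cost is $\frac12|r|^2$. Let $U$ be the $N$-dimensional plane of
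vectors $(u_mp(t_m))_m$, with $p$ a polynomial of degree less than $N$. Let
$\Pi$ be the orthogonal projection onto $U$, which is an ordinary
polynomial fit. We call $\cS=\Pi\cM$ the \emph{shadow} of the manifold.

Our estimates start from the Harish-Chandra--Itzykson--Zuber
formula~\cite{HCIZ}, whose link with total positivity was developed by
Gross and Richards~\cite{GR}. For $t,z\in\mathbb{R}^N$ it reads
\begin{equation}
H(t;z)\equiv\frac{\det[e^{t_kz_l}]}{\Delta(t)\Delta(z)}
=C_N\int\exp\Big(\sum_{k,l}t_kz_l|\Omega_{kl}|^2\Big)\,d\Omega ,
\end{equation}
where $\Delta$ is the Vandermonde determinant, $C_N>0$, and $d\Omega$ is
Haar measure on the unitary group. The matrix $|\Omega_{kl}|^2$ is doubly
stochastic. For $|t_k|\le T$ and $|z_l|\le1$ it follows that $H>0$,
$|\partial_{t_k}H|\le H$, and $|\partial_z^\alpha H|\le T^{|\alpha|}H$,
whatever the value of $N$.

We use two spaces of functions of $x\in[-1,1]$. The first, $\cP$, consists
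of the polynomials of degree less than $N$. The second, $\cV$, is spanned
by $p_k(x)=\sum_mu_m^2t_m^ke^{xt_m}$ for $0\le k<N$, so that knowing $\mu$
on $\cV$ is the same as knowing $\Pi Y(\mu)$. The Cauchy--Binet formula
expresses $I(z)\equiv\det[p_k(z_l)]/\Delta(z)$ as
$\sum_S\Delta(t_S)^2H(t_S;z)\prod_{m\in S}u_m^2$, summed over sets $S$ of
$N$ data points. Hence the symmetric function $I$ satisfies
\begin{equation}
I>0,\qquad|\partial^\alpha I|\le T^{|\alpha|}I
\qquad\text{on }[-1,1]^N.\label{eq:I}
\end{equation}
In particular $\cV$, like $\cP$, is an extended Chebyshev space: a nonzero
member has at most $N-1$ zeros, counted with multiplicity. The member with
zeros $z=(z_1,\dots,z_{N-1})$ is a multiple of $I(z,x)\prod_l(x-z_l)$.

We need two classical facts about extended Chebyshev spaces of dimension
$2n$ on $[-1,1]$ (Ref.~\cite{KS}, Chap.~II).
\begin{itemize}
\item[(C1)] A linear functional is positive on all nonzero nonnegative
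members if and only if it is represented by a mixture. That mixture, the
generalized Gauss quadrature, is unique.
\item[(C2)] Every strictly positive member is a sum of two
\emph{elementary} members, meaning nonnegative ones with $n-1$ interior
double zeros and a zero at one endpoint.
\end{itemize}
The elementary members of $\cP$ have the form $wq^2$, with $w=1\pm x$ and
$\deg q=n-1$. Those of $\cV$ are the corresponding functions $wq^2g$, with
$g(x)=I(z,x)$ and $z$ the zeros of $wq^2$. By Eq.~(\ref{eq:I}),
$\max g\le e^{2T}\min g$.

\medskip
\textbf{Theorem 1.} \emph{The map $\mu\mapsto\Pi Y(\mu)$ is a
diffeomorphism onto $\cS$, which is an open convex cone in $U$. Any two
points $Y,Y'\in\cM$ satisfy}
\begin{equation}
|(1-\Pi)(Y-Y')|\le\sinh T\;|\Pi(Y-Y')|.\label{eq:slope}
\end{equation}
\emph{For each $n$, no smaller constant works for all times and weights.}
\medskip

The first statement is (C1), together with $I>0$ at doubled nodes, which
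makes the derivative of the map invertible. For the second, write
$Y_m-Y'_m=u_mf(t_m)$, where $f$ is a combination of $N$ distinct
exponentials $e^{z_lt}$ with $|z_l|\le1$. We claim that some polynomial $p$
of degree less than $N$ has small \emph{relative} error at every data
point:
\begin{equation}
|p(t_m)-f(t_m)|\le\tanh T\;|f(t_m)|,\qquad m=1,\dots,M.\label{eq:rel}
\end{equation}
If $M=N$ we interpolate. Otherwise each condition defines a convex subset
of the $N$-dimensional space of polynomials, so by Helly's theorem it is
enough to satisfy any $N+1$ of them. Call those times $t_0,\dots,t_N$. The
determinant with columns $f(t_k),e^{z_1t_k},\dots,e^{z_Nt_k}$ vanishes.
Expanding it along the first column gives
\begin{equation}
\sum_{k=0}^N\frac{g_kf(t_k)}{\prod_{j\ne k}(t_k-t_j)}=0,\qquad
g_k=H\big((t_j)_{j\ne k};z\big).
\end{equation}
The sum is an $N$th divided difference, so the values $g_kf(t_k)$ lie on a
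polynomial of degree less than $N$. The sets of times in $g_k$ and $g_j$
differ in one entry, so $g_k/g_j\le e^{2T}$. A common factor therefore
places all the $g_k$ between $e^{-T}/\cosh T=1-\tanh T$ and
$e^{T}/\cosh T=1+\tanh T$. This proves Eq.~(\ref{eq:rel}). The angle
between $Y-Y'$ and $U$ thus has sine at most $\tanh T$, which is
Eq.~(\ref{eq:slope}).

For sharpness, sample at $\pm T$ and at $N-1$ interior times, and let $p$
be the monic polynomial whose zeros are the interior times. As all
$x_i\to1$, the tangent plane tends to that of $e^t$ times polynomials of
degree less than $N$. Hence $e^tp$ is a limit of chord directions. As the
interior weights tend to infinity, its angle with $U$ tends to its angle
with $p$. Choose the end weights so that the entries of $p$ at $-T$ and $T$
have sizes $e^{T/2}$ and $e^{-T/2}$. That angle then has cosine $1/\cosh T$
and tangent $\sinh T$. \hfill$\square$

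Polynomial coefficients are therefore global coordinates on $\cM$ that
distort distances by at most $\cosh T$. Any two points of $\cM$ are joined
by a path that avoids the edges and is at most $\cosh T$ times as long as
the chord. The theorem also reduces the fit of arbitrary data to a convex
problem. Let $\bar y$ be the point of the closure of $\cS$ nearest to
$\Pi y$, and let $\hat Y$ be the point above it in the closure of $\cM$.
For every $Y\in\cM$, convexity and Eq.~(\ref{eq:slope}) give
\[
|\Pi y-\bar y|^2+|\bar y-\Pi Y|^2\le|\Pi(Y-y)|^2,\qquad
|(1-\Pi)(\hat Y-y)|\le\sinh T\,|\bar y-\Pi Y|+|(1-\Pi)(Y-y)|.
\]
Applying Cauchy--Schwarz to the second inequality and using the first,
\begin{equation}
|\hat Y-y|\le\cosh T\,\inf_{Y\in\cM}|Y-y|.\label{eq:quasi}
\end{equation}

To discuss curvature and step sizes we measure displacements relative to
the nearby edges. Fix a mixture $\mu$. For a linear functional $L$ let
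\begin{equation}
\|L\|=\sup_{p\in\cP}\frac{|L(p)|}{\mu(p)},\qquad
\|L\|_\cV=\sup_{p\in\cV}\frac{|L(p)|}{\mu(p)},
\end{equation}
with $p$ nonzero and nonnegative. By (C2) it is enough to test elementary
$p$. Consequently the two norms of a mixture differ by at most a factor
$e^{2T}$. A \emph{tangent vector} at $\mu$ is a functional
$v(f)=\sum_i[\dot A_if(x_i)+A_i\dot x_if'(x_i)]$, and $\mu$ itself is one.
Put $\omega(x)=\prod_i(x-x_i)$ and, for any mixture $\sigma$,
\begin{equation}
d(\sigma)=Z\,\sigma(\omega^2),\qquad
Z=\max_{w=1\pm x}\sum_i\frac1{A_iw(x_i)\omega'(x_i)^2}.
\end{equation}
A polynomial of degree less than $n$ has the Lagrange form
$q=\sum_iq_i\,\omega/(x-x_i)$, where $q_i=q(x_i)/\omega'(x_i)$.
Cauchy--Schwarz gives, for either $w$,
\begin{equation}
\Big(\sum_i|q_i|\Big)^2\le Z\,\mu(wq^2).\label{eq:CS}
\end{equation}

\textbf{Lemma 1.} \emph{If $\deg q<n$, then
$L(\omega q)^2\le8\|L\|^2\mu(q^2)/Z$. Every mixture $\sigma$ has
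$d(\sigma)\le8\|\sigma\|$. If $\|\sigma-\mu\|\le\frac12$, then also
$d(\sigma)\le16\|\sigma-\mu\|^2$.}
\medskip

Take the $w$ that attains $Z$. Let $\pi$ be the polynomial of degree less
than $n$ with $\pi(x_i)=1/[ZA_iw(x_i)\omega'(x_i)]$. It is monic of degree
$n-1$, and $\mu(w\pi^2)=1/Z$. Hence $\pm\omega=w\pi-\rho$, where
$\deg\rho<n$ and $\mu(\rho^2)=\mu(w^2\pi^2)\le2/Z$. Polarization gives
\[
L(w\pi q)^2\le\|L\|^2\mu(w\pi^2)\mu(wq^2),\qquad
L(\rho q)^2\le\|L\|^2\mu(\rho^2)\mu(q^2).
\]
Each right side is at most $2\|L\|^2\mu(q^2)/Z$, which proves the first
claim. The second follows from
$\sigma(\omega^2)\le4\sigma(w\pi^2)+2\sigma(\rho^2)\le8\|\sigma\|/Z$. For
the third, let $q$ interpolate $\omega$ at the nodes of $\sigma$. Then
$\sigma(\omega^2)=\sigma(q^2)=(\sigma-\mu)(\omega q)$ and
$\mu(q^2)\le2\sigma(q^2)$. Now apply the first claim to $L=\sigma-\mu$.
\hfill$\square$

The next lemma lets us exchange $\cV$ for $\cP$. Its constants
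\begin{equation}
\epsilon=Te^{6T},\qquad B=e^{2T}(1+16\epsilon)
\end{equation}
depend on $T$ alone, and $B\to1$ as $T\to0$.

\medskip
\textbf{Lemma 2.} \emph{Let $v$ be tangent at $\mu$ and let $\sigma$ be a
mixture. If $v=\sigma$ on $\cP$, then
$\|v-\sigma\|_\cV\le\epsilon\,d(\sigma)$. If $v=\sigma$ on $\cV$, then
$\|v-\sigma\|\le\epsilon\,d(\sigma)$. Every tangent vector satisfies
$B^{-1}\|v\|\le\|v\|_\cV\le B\|v\|$.}
\medskip

For each elementary $p$ in one space we will construct $\tilde p$ in the
other with
\begin{equation}
|p-\tilde p|\le\epsilon Z\mu(p)\,\omega^2\qquad\text{on }[-1,1].
\label{eq:swap}
\end{equation}
The difference has double zeros at the nodes, so
$v(p)=v(\tilde p)=\sigma(\tilde p)$, and the first two claims follow.

Write $p=q^2f=\sum_{i,j}q_iq_j\omega_{ij}f$, where
$\omega_{ij}=\omega^2/[(x-x_i)(x-x_j)]$ and $f$ is $wg$ or $w$. We set
$\tilde p=\sum_{i,j}q_iq_j\omega_{ij}f_{ij}$, where $f_{ij}$ agrees with
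$f$ at $x_i$ and $x_j$ (in value and slope when $i=j$). The interpolation
remainder and Eq.~(\ref{eq:CS}) give
\[
|p-\tilde p|\le Z\mu(wq^2)\,\omega^2\,
\max_{i,j,x}\tfrac12|f''-f_{ij}''|.
\]
If $p\in\cV$, take $f_{ij}$ linear. Then $\tilde p\in\cP$ and
$\frac12|f''|\le(T+T^2)\max g\le\epsilon\min g$, which gives
Eq.~(\ref{eq:swap}). If $p\in\cP$, let $z$ list the $N-2$ zeros of
$\omega_{ij}$ and put
\[
\Phi(x,s)=w(x_i+x_j-s)\,(s-x)\,G(x,s),\qquad
G(x,s)=\frac{I(z,x,s)}{I(z,x_i,x_j)}.
\]
Take $f_{ij}(x)$ to be the divided difference of $\Phi$ in $s$ at
$x_i,x_j$. Since $\omega_{ij}\Phi(\cdot,s)\in\cV$ for every $s$, we have
$\tilde p\in\cV$. Since $G$ is symmetric and $G(x_i,x_j)=1$, the function
$f_{ij}$ interpolates $w$ as required. For $s$ between $x_i$ and $x_j$, one
ordering of $(x,s)$ is within $\ell^1$ distance 2 of $(x_i,x_j)$, so
$G\le e^{2T}$. The product rule and Eq.~(\ref{eq:I}) then give
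\[
\tfrac12|f_{ij}''|\le\tfrac12\max|\partial_s\partial_x^2\Phi|
\le(T+4T^2+2T^3)e^{2T}\le\epsilon ,
\]
and Eq.~(\ref{eq:swap}) holds again.

For the last claim, suppose one of the two norms of $v$ is less than 1. By
(C1), the tangent vectors $\mu\pm v$ agree on that space with mixtures
$\sigma_\pm$, of norm at most 2. Both norms of $\sigma_\pm$ are then at
most $2e^{2T}$, so $d(\sigma_\pm)\le16e^{2T}$. Both norms of
$\sigma_+-\sigma_-$ are also at most $2e^{2T}$, because $\sigma_\pm$ are
positive. By the first two claims, the other norm of $2v$ is at most
$2e^{2T}+32\epsilon e^{2T}=2B$. \hfill$\square$

We can now compare curvature with width. The estimate proposed in
Ref.~\cite{TMS} is the thickness of the ribbon divided by the square of its
width, on the presumption that the deviation from flatness varies smoothly.
No such presumption is needed here. For a tangent vector $v\ne0$, let $W$
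be the distance from $\Pi Y(\mu)$ to the nearer edge of $\cS$ along the
line with direction $\Pi v(\phi)$. For the thickness we take
\begin{equation}
E=2e^T\,\frac{(T/2)^N}{N!}\,|u|\sum_iA_i ,
\end{equation}
the bound on the distance from $Y(\mu)$ to $U$ given by interpolation at
$N$ Chebyshev points.

\medskip
\textbf{Theorem 2.} \emph{At every point of $\cM$ and in every direction,
the extrinsic curvature is at most $256B^2E/W^2$.}
\medskip

Along a straight line in $(A,x)$, the second derivative of $Y$ is
$\sum_iA_i\dot x_i^2\phi''(x_i)$ plus a vector in the tangent plane. The
Hermite interpolant of $\phi$ at the doubled nodes takes its values in that
plane. Its remainder is $\omega^2\psi$, where $\psi$ is an $N$th divided
difference of $\phi$, so that $|\psi|\le|u|T^Ne^T/N!$. The normal
acceleration is therefore at most $2\Sigma\max|\psi|$, where
$\Sigma=\sum_iA_i\dot x_i^2\omega'(x_i)^2$.

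Choose $q$ with $q(x_i)=\dot x_i\omega'(x_i)$. Then
$v(\omega q)=\mu(q^2)=\Sigma$, and Lemma~1 gives $\Sigma\le8\|v\|^2/Z$.
Equation~(\ref{eq:CS}), applied to the monic Chebyshev polynomial of degree
$n-1$, gives $1/Z\le2^{5-N}\sum_iA_i$. The normal acceleration is thus at
most $256E\|v\|^2\le256B^2E\|v\|_\cV^2$. The curvature is this acceleration
divided by $|v(\phi)|^2$, and (C1) shows that
$W\|v\|_\cV=|\Pi v(\phi)|\le|v(\phi)|$. \hfill$\square$

How should an algorithm use this geometry? It ought to follow a straight
line in the shadow, but that line is sharply curved in parameter space.
Lemma~2 says that it is well approximated by a straight line in the moments
$\mu(x^k)$, and parameters can be recovered from moments exactly. We
therefore iterate the following \emph{quadrature step}.
\begin{enumerate}
\item Solve the $N\times N$ linear system $\Pi v(\phi)=-\Pi r$ for the
tangent vector $v$.
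\item Compute $a=\|v\|$. If $a\le1/(4B^2)$, take a full step, $h=1$.
Otherwise take a damped step, $h=1/(8B^2a)$.
\item Replace $\mu$ by the mixture $\mu_+$ that agrees with $\mu+hv$ on
$\cP$.
\end{enumerate}
Since $ha\le\frac14$, the mixture $\mu_+$ exists by (C1). The number $a$ is
the largest absolute eigenvalue of the Hankel matrices $v(wx^{j+k})$
relative to $\mu(wx^{j+k})$, for $w=1\pm x$ and $0\le j,k<n$. Step 3 is
ordinary Gauss quadrature, a third symmetric $n\times n$
eigenproblem~\cite{GW}. Each iteration uses one residual, one Jacobian, and
no higher derivatives.

Suppose $\Pi y\in\cS$, and let $\nu$ be the mixture with
$\Pi Y(\nu)=\Pi y$. For exact data $\nu$ is the true mixture, and in
general $Y(\nu)$ is the fit $\hat Y$ of Eq.~(\ref{eq:quasi}). Let $P,Q\ge1$
be the smallest numbers such that $\nu(p)/Q\le\mu(p)\le P\nu(p)$ for all
nonnegative $p\in\cV$. Let $R$ be the initial value of $PQ$.

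\medskip
\textbf{Theorem 3.} \emph{From every starting mixture the iteration
converges to $\nu$. It takes at most $16B^3\ln R$ damped steps and then
only full steps. After $k$ full steps every node is within $2^{-2^k}$ of
its limit. If the start and $\nu$ each have amplitudes in
$[\zeta,1/\zeta]$, and nodes at least $\zeta$ from one another and from
$\pm1$, then}
\begin{equation}
\ln R\le4T+(6n+2)\ln(2/\zeta).\label{eq:R}
\end{equation}

On $\cV$ we have $v=\nu-\mu$, so $\|v\|_\cV=\max(1-1/P,\,Q-1)$. Also
$\|\mu_+-\mu\|=ha$. Apply Lemmas~1 and~2 to the tangent vector $\mu+hv$ and
the mixture $\mu_+$, and use $16\epsilon\le B$. For every nonnegative
$p\in\cV$ this gives
\begin{equation}
|\mu_+(p)-(1-h)\mu(p)-h\nu(p)|\le B(ha)^2\mu(p).\label{eq:step}
\end{equation}

Consider a damped step, so that $h<\frac12$, and put $\xi=1/(8B^3)$. Then
$B(ha)^2=\xi/8$, and Eq.~(\ref{eq:step}) yields
\[
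P_+/P\le1+\xi/8-h(1-1/P),\qquad Q/Q_+\ge1-\xi/8+h(Q-1).
\]
Since $h\|v\|_\cV\ge ha/B=\xi$, one of the two terms containing $h$ has
size at least $\xi$. Therefore
\[
\frac{P_+Q_+}{PQ}\le\max\Big(\frac{1-7\xi/8}{1-\xi/8},\,
\frac{1+\xi/8}{1+7\xi/8}\Big)\le1-\frac\xi2 .
\]
As $PQ\ge1$, at most $(2/\xi)\ln R$ damped steps precede the first full
step.

In a full step, Eq.~(\ref{eq:step}) gives
$|\mu_+(p)-\nu(p)|\le Ba^2\mu(p)$ and
$\mu_+(p)\ge(1-Ba-Ba^2)\mu(p)\ge\mu(p)/2$. Lemma~2 at $\mu_+$ then gives
$a_+\le2B^2a^2$. All later steps are therefore full, and after $k$ of them
$2B^2a\le2^{-2^k}$. The shadows converge to $\Pi y$, so $\mu\to\nu$. The
numbers $(1+x_i)/(1-x_i)$ are the eigenvalues of the form $\mu((1+x)q^2)$
relative to $\mu((1-x)q^2)$, on polynomials of degree less than $n$. By the
min--max principle, a full step changes $\operatorname{artanh}x_i$, and
hence $x_i$, by at most $\operatorname{artanh}a$. The remaining motion is
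at most $\sum_{j\ge k}\operatorname{artanh}(2^{-2^j}/2)<2^{-2^k}$.

Finally, let $\sigma,\sigma'$ be the start and $\nu$ in either order.
Lagrange interpolation at the nodes $x_i'$ of $\sigma'$ gives
\[
\sigma(wq^2)\le\frac{2n}\zeta\Big(\frac2\zeta\Big)^{2n-2}
\Big(\sum_i|q(x_i')|\Big)^2
\le\frac{2n^2}{\zeta^3}\Big(\frac2\zeta\Big)^{2n-2}\sigma'(wq^2)
\le\Big(\frac2\zeta\Big)^{3n+1}\sigma'(wq^2).
\]
Passing to $\cV$ costs a factor $e^{2T}$ in each of $P$ and $Q$, which
proves Eq.~(\ref{eq:R}). \hfill$\square$

The sampling times enter this bound only through $T$, and the weights and
the singular values of the Jacobian do not enter at all. To compare with
earlier methods we make the problem sloppier by shrinking the observation
window. Return to $\sum_iA_ie^{-\theta_it}$ with $\theta_i>0$ and unit
weights, sampled at times $\tau s_m$, where the $s_m$ are fixed and
$\tau\to0$. As in Ref.~\cite{TMS}, use the parameters
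$\vartheta=(\ln A_i,\ln\theta_i)$, and let $J$ be the Jacobian. A step of
order $K$, with damping $\lambda\ge0$ and length $0<h\le1$, moves to
$\vartheta+\sum_{j=1}^Kc_jh^j/j!$, where
\begin{equation}
(J^TJ+\lambda)c_1=-J^Tr,\qquad
J^TY^{(j)}+\lambda c_j=\beta_j\quad(j\ge2).\label{eq:LM}
\end{equation}
Superscripts denote derivatives along this polynomial curve at $h=0$. The
choice $\beta_j=0$ is the scheme of Brooks. The choice
$\beta_j=-\sum_{l=1}^{j-2}\binom{j-2}{l}(J^{(l)})^TY^{(j-l)}$, obtained by
differentiating the geodesic equation $J^T\ddot Y=0$, is that of Liu and
Zhang with the identity as damping matrix. Both reduce to LM for $K=1$ and
to geodesic acceleration for $K=2$.

\medskip
\textbf{Theorem 4.} \emph{Let $n\ge2$ and $K<N$. For almost every target
$\vartheta^*$, with data $y=Y(\vartheta^*)$, there are a starting point, a
neighborhood of $\vartheta^*$, and a constant $C>0$ such that the following
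holds for all small $\tau$. Any sequence of order-$K$ steps whose cost
never exceeds its initial value needs at least $C\tau^{-1/(K+1)}$ steps to
enter the neighborhood, however $\lambda$ and $h$ are chosen at each step.}
\medskip

By (C1), the moments $m_k=\sum_iA_i\theta_i^k$ with $k<N$ are coordinates
near $\vartheta^*$. Let the \emph{canyon} $\gamma(\chi)$ be the curve in
parameter space on which $m_0,\dots,m_{N-2}$ keep their target values and
$\chi=m_{N-1}-m_{N-1}^*$ varies. We first show that it twists through all
$N$ dimensions.

The orthonormal polynomials $\pi_0,\dots,\pi_{n-1}$ of the moment
functional are constant along $\gamma$. By the theory of Gauss quadrature,
the rates are the roots of $\omega_*=\kappa\chi\pi_{n-1}$, where $\omega_*$
is the node polynomial of the target and $\kappa\ne0$ is constant. The
amplitudes are $1/D(\theta_i)$, where $D=\sum_{k<n}\pi_k^2$ has degree
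$2n-2$ and no real zeros. The zeros of $\pi_{n-1}$ strictly interlace those
of $\omega_*$. They are therefore positive, and the roots $\theta_i$ are
real and simple for all real $\chi$.

Suppose $\sum_i[\alpha_i\ln\theta_i+\alpha_i'\ln D(\theta_i)]$ is constant
along $\gamma$. Since $\chi$ is a rational function of any one root
$\theta_i$, we can continue this identity analytically while moving
$\theta_i$ toward any point of the complex plane. As $\theta_i\to0$, $\chi$
has a finite real limit and only $\ln\theta_i$ diverges, so $\alpha_i=0$.
As $\theta_i\to\infty$, the other roots tend to the zeros of $\pi_{n-1}$,
so $\alpha_i'=0$. The components of $\gamma'$ are thus linearly independent
analytic functions, and their Wronskian has isolated zeros. This holds on
every canyon, so $\gamma',\dots,\gamma^{(N)}$ are independent at almost
every target. Near such a target, the distance from $\gamma(\chi')$ to the
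osculating plane
$\gamma(\chi)+\operatorname{span}(\gamma',\dots,\gamma^{(K)})$ is at least
a constant times $|\chi'-\chi|^{K+1}$.

Next we show that a step cannot leave this plane by more than $O(\tau)$.
Orthonormalize the vectors $(s_m^k)_m$, $k=0,\dots,M-1$, in that order. In
this basis the components of $Y$ are $\tau^kF_k(\vartheta,\tau)$, where
$F_k$ is smooth and $F_k(\vartheta,0)$ is a nonzero multiple of $m_k$. Thus
$F_0,\dots,F_{N-1}$ are coordinates on a fixed patch around $\vartheta^*$,
uniformly for small $\tau$. Call the indices $k\le N-2$ stiff.

Start at $\gamma(\chi_0)$, with $\chi_0>0$ small and fixed. Implied
constants below do not depend on $\tau$, $\lambda$, $h$, or $\chi_0$. The
initial residual is $O(\chi_0\tau^{N-1})$. Any point of the patch with no
larger cost is therefore within $O(\chi_0)$ of $\vartheta^*$ and within
$O(\tau)$ of $\gamma(\chi)$, where $\chi$ is its own last coordinate. At
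such a point put
\[
\Lambda=\tau^{2N-2}+\lambda,\qquad
b=\chi_0\tau^{N-1}/\sqrt\Lambda\le\chi_0 .
\]
The inverse of $J^TJ+\lambda$ is $O(1/\Lambda)$. From
$|Jc_1|^2+\lambda|c_1|^2\le|r|^2$ we obtain $c_1=O(b)$, and
$F_k^{(1)}=O(\tau)$ for stiff $k$. We claim that for $2\le j\le K$ and all
$k$,
\begin{equation}
c_j=O(b^j),\qquad\tau^{2k}F_k^{(j)}=O(\Lambda b^j).\label{eq:ind}
\end{equation}

Assume this for all orders from 2 to $j-1$. Since
$(J^{(l)})^TY^{(j-l)}=\sum_k(\nabla F_k)^{(l)}\tau^{2k}F_k^{(j-l)}$, we
have $\beta_j=O(\Lambda b^j)$. The stiff gradients are independent, so some
$\tilde c=O(b^j)$, used in place of $c_j$, makes all the stiff $F_k^{(j)}$
vanish. It satisfies Eq.~(\ref{eq:LM}) up to $O(\Lambda b^j)$, because the
remaining terms carry a factor $\lambda$ or $\tau^{2k}\le\Lambda$. Hence
$(J^TJ+\lambda)(c_j-\tilde c)=O(\Lambda b^j)$ and $c_j=O(b^j)$.
Equation~(\ref{eq:LM}) now reads
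$\sum_k\tau^{2k}F_k^{(j)}\nabla F_k=O(\Lambda b^j)$. Each term with
$k\ge N-1$ is of this order. By independence so is each stiff term, which
proves Eq.~(\ref{eq:ind}).

The step is thus $O(\chi_0)$, so for small $\chi_0$ all iterates remain in
the patch. Since $\Lambda b^2\le\tau^{2N-2}$, the first $K$ derivatives of
every stiff $F_k$, and hence of $m_k$, are $O(\tau)$. The Taylor
coefficients of the step are therefore within $O(\tau)$ of those of a curve
that runs inside the canyon from $\gamma(\chi)$. The degree-$K$ Taylor
polynomial of such a curve lies in the osculating plane. The new iterate is
then within $O(\tau)$ both of that plane and of $\gamma(\chi')$, where
$\chi'$ is its last coordinate. Hence $|\chi'-\chi|=O(\tau^{1/(K+1)})$, and
reaching $|\chi|<\chi_0/2$ takes the stated number of steps.
\hfill$\square$

\begin{table}[h]
\centering
\begin{tabular}{|l||l|}
\hline
Algorithm & Number of steps as $\tau\to0$\\
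\hline\hline
LM & at least $C\tau^{-1/2}$\\
\hline
LM with geodesic acceleration~\cite{TMS} & at least $C\tau^{-1/3}$\\
\hline
LM of order $K<N$~\cite{Brooks,Liu} & at least $C\tau^{-1/(K+1)}$\\
\hline
Quadrature step & at most $C'+\log_2\log_2(1/\delta)$\\
\hline
\end{tabular}
\caption{\label{tab}Proved bounds for reaching a small parameter error
$\delta$ on the problems of Theorem~4. The constants depend on neither
$\tau$ nor $\delta$, while the condition number of $J$ grows like
$\tau^{1-N}$. For four exponentials the lower bound covers all orders
through seven.}
\end{table}

Table~\ref{tab} gives the comparison. On these problems $T=O(\tau)$, and
$R$ stays bounded by Eq.~(\ref{eq:R}). The quadrature step does not owe its
advantage to accepting higher costs. Its iterates stay in a compact set and
$h$ is bounded below. Expanding $\phi$ in $t$ then gives
$r_+=(1-h)r+O(\tau^N)$, while the initial residual is of exact order
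$\tau^{N-1}$. For small $\tau$ its cost too never exceeds the initial
value.

Several ingredients of the method have precedents. The convexity of
positive exponential sums with an unrestricted number of terms has long
been used in fitting~\cite{Ruhe}. Recovering a mixture from its moments is
the idea behind Prony's method and the method of moments~\cite{Lindsay}.
Hokanson~\cite{Hokanson} fits exponentials to projected data. Our damping
rule follows the pattern of interior-point methods~\cite{NN}, and judging
steps by an affine-invariant quantity is a theme of
Deuflhard~\cite{Deuflhard}. Global convergence has recently been reported
for a different iteration, EM for Gaussian mixtures on the line~\cite{EM}.
The closest algorithms compute generalized Gauss quadratures by
continuation~\cite{MRW,Huybrechs}. That of Huybrechs is guaranteed to
succeed, but we know of no bound on its number of Newton steps. The proof
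of Theorem~3 uses only Eq.~(\ref{eq:I}) for $|\alpha|\le3$, which every
smooth extended Chebyshev space satisfies for some $T$. It therefore gives
an iteration bound for all those quadrature problems, although $T$ may then
depend on $n$.

For positive sums of exponentials, then, neither the edges nor the thinness
of the ribbon need slow a fit. The edges bound a convex shadow, the
manifold lies above it at a bounded slope, and the bending of the canyons
can be undone by quadrature. These results rely on total positivity, and we
make no claim for sloppy models in general. Our constants grow
exponentially with $T$, so the bounds are strongest when the data lie
within one time scale, the regime for which the ribbon picture was
proposed. The step counts assume exact arithmetic. With noise we obtain the
nearly optimal fit of Eq.~(\ref{eq:quasi}). If the noise carries $\Pi y$
outside the shadow, one must first find a point of $\cS$ near $\bar y$, a
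convex problem whose cost we have not counted. Sloppiness still limits how
well noisy data determine the parameters, but in this family it does not
force a long search for them.

\end{document}
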